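\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MMM}{\mathcal M}
\newcommand{\OOO}{\mathcal O}
\newcommand{\TTT}{\mathcal T}
\newcommand{\WWW}{\mathcal W}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Moduli of elliptic surfaces]{Connected components of the moduli of elliptic surfaces of large Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reducible fibers of an elliptic surface over $\PP^1$ with holomorphic Euler characteristic $\chi$ have an $ADE$-type of rank at most $10\chi-2$. We study the connected components of the moduli of surfaces of fixed type, for large $\chi$ and rank up to $(10-\varepsilon)\chi$. For fibers of bounded size, we give a complete set of invariants of the components. For fibers of arbitrary size, we show under explicit numerical conditions that exactly one component does not arise by base change. Both results follow from a classification of rational functions with a positive proportion of free critical points.
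\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The moduli of elliptic surfaces is stratified by the configuration of reducible fibers. The first question about a stratum is what its connected components are. We study this question for surfaces of large Euler characteristic.

By an \emph{elliptic surface} we mean a relatively minimal complex elliptic surface over $\PP^1$ with a section and with non-constant $j$-invariant. Let $\MMM(\chi,\Phi)$ be the moduli of those that have holomorphic Euler characteristic $\chi$ and reducible fibers of $ADE$-type $\Phi$. If it is non-empty, then $\rank\Phi\le 10\chi-2$.

Shimada~\cite{Sh} determined the components for $K3$ surfaces, that is, for $\chi=2$. His method converts the question into lattice theory by means of the period map. For $\chi\ge3$ the period map is far from surjective, and this method is not available.

Suppose that $\Phi$ has $e_n$ summands $E_n$, and $u$ summands of type $D$, of which $u_4$ are $D_4$. We put
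$$
d:=12\chi-6u-8e_6-9e_7-10e_8,\qquad k:=10\chi-2-\rank\Phi-u_4 .
$$
At a general point of any component, $j$ has degree $d$ and has $k$ critical points away from $j=0,1728,\infty$. Its \emph{pole orders} are $n$ for each summand $A_{n-1}$ or $D_{n+4}$ with $n\ge1$, together with as many $1$'s as are needed to reach the sum $d$. We call $\Phi$ \emph{admissible} if this number of $1$'s is non-negative and $d\ge\max(1,\,e_6+2e_8,\,e_7)$. This is necessary for $\MMM(\chi,\Phi)$ to be non-empty.

Write $j=\psi\circ\varphi$, where $\psi\colon Y\to\PP^1$ is unramified outside $0,1728,\infty$ and has the largest possible degree. A component is \emph{primitive} if $\deg\psi=1$ at its general point. When $e_8=0$, this says that the monodromy group is $\mathrm{SL}_2(\Z)$.

\begin{theorem}\label{thm:A}
For each $\varepsilon>0$ there is $\chi_0$ with the following property. Let $\chi\ge\chi_0$, and let $\Phi$ be admissible with $k\ge\varepsilon\chi$ and $e_8\le d/3$. Suppose that, for each $p\in\{2,3,5\}$, at least $\varepsilon\chi$ pole orders are prime to $p$. Then $\MMM(\chi,\Phi)$ has exactly one primitive component.
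\end{theorem}

The fibers here may be arbitrarily large. The condition on pole orders holds, for instance, if there are at least $\varepsilon\chi$ nodal fibers.

In general, a component has invariants of two kinds. The first kind comes from base change. Mark the points of $Y$ above $0,1728,\infty$. The \emph{type} of a point above a marked point $p$ records $p$, the ramification index of $\varphi$, and whether the fiber there is of type $\mathrm I_n^*$. The \emph{passport} of $\varphi$ records how often each type occurs. The map $\psi$ and this passport are invariants of the component.

The second kind comes from a finite group. Fix a constant $C$, and call a point \emph{rare} if its type occurs fewer than $C$ times. Give each marked point of $Y$ the orbifold order equal to the greatest common divisor of the indices of the non-rare points above it. In the situation below, the fundamental group of this orbifold is cyclic, dihedral, tetrahedral, octahedral or icosahedral. A system of arcs to the rare points determines a sequence of points on the universal cover. We call its class under Hurwitz moves the \emph{polyhedral invariant} (see Section~\ref{subsec:inv}).

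\begin{theorem}\label{thm:B}
Fix $\varepsilon>0$ and $N$. For every sufficiently large $C$ there is $\chi_0$ with the following property. Let $\chi\ge\chi_0$, let $k\ge\varepsilon\chi$, and let every summand of $\Phi$ have rank at most $N$. Then two components of $\MMM(\chi,\Phi)$ coincide if and only if some isomorphism between their maps $\psi$ identifies their passports and their polyhedral invariants.
\end{theorem}

\begin{corollary}\label{cor:B}
In the situation of Theorem~\ref{thm:B}, the number of primitive components is bounded in terms of $\varepsilon$ and $N$. Suppose also that $\Phi$ has no summand of type $E$. Then there is $n\le5$ such that the primitive components are distinguished by the Hurwitz class of their vanishing cycles modulo $n$, taken up to sign and labeled by the fiber types. One can take $n=1$ if, for each $p\in\{2,3,5\}$, at least $2(N+1)C$ pole orders are prime to $p$.
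\end{corollary}

If $\Phi$ consists of summands $A_1,\dots,A_4$, then $k\ge 2\chi/5-2$. So for large $\chi$ Theorem~\ref{thm:B} covers all these types, whatever their rank.

Some cases remain open. We do not treat $k=o(\chi)$; for the extremal case see Degtyarev~\cite{De}. For unbounded fibers we prove only Theorem~\ref{thm:A}. We do not compute the constants, and we do not decide whether the polyhedral invariant ever takes two values on one passport.

\medskip
The study of strata through the $j$-map goes back to Miranda and Persson~\cite{MP}. The factorization $\psi\circ\varphi$ was used in~\cite{BPT,HL}, and dimensions of strata were computed in this way by Kloosterman~\cite{Kl}. It leads to Hurwitz's problem of classifying rational functions with given ramification up to deformation. This problem is understood for at most two special fibers~\cite{Wa}, and for one ramification point in each fiber~\cite{LO}. For arbitrary special fibers, the theorems of Conway and Parker (see~\cite{FV}) and of Kulikov~\cite{Ku} need many branch points. Kulikov's theorem needs about $3d$ simple ones, whereas a rational function has at most $2d-2$. Theorem~\ref{thm:hurwitz} below needs only $\varepsilon d$, and allows any fixed number of special fibers.

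We work with factorizations in a free group. Factorizations with the same local data often become equivalent after stabilization by sufficiently many copies of a fixed one; see Kharlamov and Kulikov~\cite{KK}, Auroux~\cite{Au} and Zhang~\cite{Zh}. We add two ingredients. The first is that a factorization with $\varepsilon d$ free critical points \emph{already contains} linearly many copies of a fixed small factorization. The second is that an arbitrarily small linear number of copies suffices, because planar separators allow us to use them repeatedly. The existence half of Theorem~\ref{thm:A} also uses a recent theorem of Song, Wen and Zhang~\cite{SWZ}. The uniqueness statements do not depend on it.

\medskip
Section~\ref{sec:words} translates rational functions into words. Section~\ref{sec:conn} defines the components and their invariant, and deduces the results above from Theorem~\ref{thm:hurwitz}. Sections~\ref{sec:factors} and~\ref{sec:unique} supply the two ingredients and prove that theorem. Section~\ref{sec:example} gives an example.

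\medskip
{\bf Convention.} We write $g^h=h^{-1}gh$. Permutations act from the right.

\section{Words}\label{sec:words}

Fix $m\ge3$, distinct points $y_1,\dots,y_m\in\PP^1$, and a finite set of labels. Let
$$F=\gen{x_1,\dots,x_m\mid x_1\cdots x_m=1}$$
be the fundamental group of $\PP^1\setminus\{y_1,\dots,y_m\}$. We write $|g|$ for the length of $g\in F$.

\subsection{The monoid of words}

A \emph{letter} is a labeled element of $F$ conjugate to some $x_i^\nu$ with $\nu\ge1$. Its \emph{type} consists of its \emph{color} $i$, its \emph{index} $\nu$, and its label. A \emph{word} is an element of the monoid generated by the letters subject to the \emph{Hurwitz moves} $s\cdot t=t\cdot s^t$.

For a word $U$, let $[U]\in F$ be the product of its letters, and let $\gen U$ be the subgroup they generate. The \emph{passport} $\pi(U)$ counts the letters of each type. We call $U$ \emph{closed} if $[U]=1$, and \emph{primitive} if moreover $\gen U=F$. We say that $U$ \emph{divides} $V$, and write $U\preceq V$, if $V=UW$ for some word $W$. The next lemma is standard (cf.~\cite{Ku}).

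\begin{lemma}\label{lem:basic}
{\rm(1)} Every subsequence of a word divides it, and divisibility is compatible with products. Moreover $U^{[V]}\preceq UV$ and $U^{[V]^{-1}}\preceq VU$.

{\rm(2)} A closed word $C$ is central. It satisfies $C^g=C$ for $g\in\gen C$, and $UC^g=UC$ for $g\in\gen U$.
\end{lemma}

\begin{proof}
Part (1) and centrality follow from $UV=VU^{[V]}=V^{[U]^{-1}}U$. If $C=tC'$, then $C=C't=C^t$. For any letter $t$ we have $tC=Ct=tC^t$. The remaining claims follow, since any letter of a word can be moved to the front unchanged.
\end{proof}

\subsection{Coverings and pictures}

A \emph{covering} is a non-constant rational function with a label at each point above $y_1,\dots,y_m$. Its other critical points are called \emph{free}. Deformations of coverings must preserve the indices and labels above the $y_i$.

A covering induces a homomorphism from the fundamental group of its punctured source to $F$. The images of a system of geometric generators form a closed word, well defined up to conjugation. The degree $d$ is the sum of the indices of any one color. The number of free critical points, with multiplicity, is
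\begin{equation}\label{eq:RH}
k=\#\{\text{letters}\}-(m-2)d-2 .
\end{equation}

Fix a basis of a free group containing the letters of a closed word. A \emph{picture} on the sphere consists of disjoint discs, one for each letter, and of disjoint cooriented arcs and circles labeled by basis elements. The arcs end on the discs, and the labels around a disc spell a cyclically reduced conjugate of its letter. Reading labels along a path defines its \emph{holonomy}, and this recovers the word up to conjugation. We also allow a disc to stand for a whole word rather than a letter.

Transversality, applied to maps to a wedge of circles and to homotopies between them, shows that every closed word has a picture. It is unique up to homeomorphisms, bridge (saddle) moves, and births and deaths of empty circles; see~\cite{BP}. The next proposition is an elementary analogue, for punctured surfaces, of the theorem of Gabai and Kazez~\cite{GK}.

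\begin{proposition}\label{prop:words}
Deformation classes of coverings correspond bijectively to conjugacy classes of non-empty closed words.
\end{proposition}

\begin{proof}
Use the basis $x_1,\dots,x_{m-1}$. It is dual to disjoint arcs $\alpha_i$ from $y_i$ to $y_m$, whose complement is a disc $\Delta$. The preimage of these arcs under a covering is a picture of its word, and has no circles.

Conversely, in a picture without circles each arc labeled $x_i$ runs from a disc of color $i$ to a disc of color $m$. So each boundary curve of each region covers $\partial\Delta$ with positive degree. This boundary map extends to a branched covering of $\Delta$, uniquely up to deformation. Indeed, such extensions amount to rational functions with poles of given orders and a chosen root of the leading coefficient at each pole. These form a non-empty connected space, also when further points are marked.

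Hence a picture without circles determines a deformation class. A bridge move between two distinct arcs does not change this class. For the intermediate picture, in which the arcs touch, is realized in the same way by a covering with a critical value on $\alpha_i$.

If a region is adjacent to a circle and to an arc, then the circle can be absorbed into a suitable arc by a bridge move. So every non-empty closed word has a picture without circles. This proves surjectivity.

For injectivity, we extend the construction to all pictures. Consider deformation classes of coverings with a base point above the base point of $F$, together with a zero element. The group $F$ acts by moving the base point. Two classes have a \emph{sum}, obtained by identifying their base points and smoothing the node. By the uniqueness above, the sum is commutative and associative, and a disconnected picture without circles gives the sum of its components, attached in the appropriate regions. The action of $F$ respects sums, since a node can be moved along any path.

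To a picture with a marked region we assign, by induction, a sum over the circles and components adjacent to that region. A circle labeled $x_i$ contributes the class of what lies beyond it, moved by $x_i^{\pm1}$. A component contributes its own covering, with the contents of each of its other regions attached there. Moving the mark across an arc or a circle changes the result by $x_i^{\pm1}$. So the unpointed class does not depend on the mark.

This class ignores empty circles, and we have checked bridge moves between distinct arcs. A bridge move between distinct circles preserves it because $F$ respects sums. A bridge move between a circle and an arc slides a node across that arc. The other bridge moves are inverse to these. Thus the class depends only on the word.
\end{proof}

For a subgroup $H\subset F$ of finite index, let $Y_H\to\PP^1$ be the corresponding compact branched cover, with the points above the $y_i$ marked. The \emph{spread} of a sequence of letters, written as $g_ax_{i_a}^{\nu_a}g_a^{-1}$ for $a=1,\dots,r$, is $r+\sum_{a<r}|g_a^{-1}g_{a+1}|$.

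\begin{corollary}\label{cor:words}
Let $X$ be a non-empty closed word.
\begin{enumerate}[\rm(1)]
\item The index of $\gen X$ in $F$ is at most $2d/(k+2)$.
\item There are only finitely many closed words of degree $d$.
\item $X$ can be written as a sequence of spread $O(d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A covering with word $X$ factors through a map $\varphi\colon\PP^1\to Y_{\gen X}$, and $k\le2\deg\varphi-2$. This gives (1). There are finitely many deformation classes of degree $d$, and $X$ has finitely many conjugates by (1) and Lemma~\ref{lem:basic}. This gives (2). For (3), take a picture without circles, join its discs by a tree made of arcs and of paths inside regions, and go around the tree.
\end{proof}

\section{Connected components of moduli}\label{sec:conn}

\subsection{Definition of connected components}

Let $\WWW\subset H^0(\OOO(4\chi))\oplus H^0(\OOO(6\chi))$ be the set of pairs $(a,b)$ such that $y^2=x^3+ax+b$ is the minimal Weierstrass equation of an elliptic surface of type $\Phi$. Then $\MMM(\chi,\Phi)=\WWW/\mathrm{GL}_2$, and its connected components are those of $\WWW$.

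For admissible $\Phi$, we define a passport $\pi(\chi,\Phi)$ of degree $d$ over $(y_1,y_2,y_3)=(0,1728,\infty)$.
\begin{itemize}
\item Over $0$ it has $e_6$ indices $1$ and $e_8$ indices $2$, the others being $3$.
\item Over $1728$ it has $e_7$ indices $1$, the others being $2$.
\item Over $\infty$ it has the pole orders, with a special label for those coming from summands $D_{n+4}$.
\end{itemize}
For this passport, \eqref{eq:RH} is the number $k$ of the Introduction.

\begin{proposition}\label{prop:moduli}
If $\Phi$ is not admissible, then $\WWW$ is empty. Otherwise, the components of $\MMM(\chi,\Phi)$ correspond, through the $j$-map of a general member, to the deformation classes of coverings with passport $\pi(\chi,\Phi)$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the sheaf of first order differential operators on $\OOO(\chi)$. It is an extension of $\OOO(2)$ by $\OOO$, so $H^1(\mathcal D)=0$. Its action on $(a,b)\in\WWW$ is a map $\mathcal D\to\OOO(4\chi)\oplus\OOO(6\chi)$, whose image is locally spanned by $(a',b')$ and $(4a,6b)$. The determinant is twice $w:=3a'b-2ab'$. This form of degree $10\chi-2$ is non-zero, because $j$ is not constant. So the map is injective, and global sections surject onto its cokernel, which is a torsion sheaf.

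The map $(\dot a,\dot b)\mapsto\dot ax+\dot b$ sends this cokernel onto the sum of the Tjurina algebras of the singular points of the Weierstrass model. Hence these $ADE$ singularities deform versally and independently. So $\WWW$ is smooth, and $\MMM(\chi,\Phi)$ has pure dimension $10\chi-2-\rank\Phi$.

Stratify $\MMM(\chi,\Phi)$ by the indices of $j$ and the Kodaira types above $0,1728,\infty$. A surface in a stratum is given by its $j$-map and the positions of its remaining $\mathrm I_0^*$ fibers, which are arbitrary. Suppose that there are $u'$ such fibers. At each of them $w$ has five zeros in addition to the ramification of $j$. So the stratum has dimension
$$10\chi-2-4u'-\sum_{j(P)\in\{0,1728,\infty\}}\ord_Pw .$$
At a pole of $j$, $\ord w$ equals the rank of the fiber. Where $j=0$ or $1728$, we have $\ord w=\ord a+\ord b-1$. By Kodaira's table this is at least the rank. Equality holds exactly when $(\ord a,\ord b)$ is $(1,0)$, $(0,1)$, $(3,4)$, $(3,5)$ or $(4,5)$.

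Thus only the stratum with passport $\pi(\chi,\Phi)$ has full dimension. Since $\WWW$ is smooth, this stratum has the same components as $\WWW$. It fibers over the space of coverings with connected fibers.
\end{proof}

\subsection{An invariant of connected components}\label{subsec:inv}

Let $\TTT$ be a set of types. Letters of these types are \emph{$\TTT$-letters}, and words in them are \emph{$\TTT$-words}. All $\TTT$-letters together generate a normal subgroup $\Gamma_\TTT$. The quotient $F/\Gamma_\TTT$ is given by the relations $x_i^{N_i}=1$, where $N_i$ is the greatest common divisor of the indices of color $i$ in $\TTT$. It is a finite polyhedral group if $\sum(1-1/N_i)<2$.

\begin{definition}
Delete the $\TTT$-letters from a word $X$, and replace each remaining letter by its conjugacy class under $\Gamma_\TTT$. We denote the resulting sequence, up to Hurwitz moves, by $\iota_\TTT(X)$.
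\end{definition}

This is well defined, because $\Gamma_\TTT$ is normal and contains the deleted letters. The \emph{polyhedral invariant} is $\iota_\TTT(X)$ for the set $\TTT$ of types that occur at least $C$ times in $X$. Suppose that the indices are bounded, that $k\ge\varepsilon d$, and that $d$ is large. Then \eqref{eq:RH} gives $\sum 1/N_i>m-2$, so $F/\Gamma_\TTT$ is finite.

\begin{theorem}\label{thm:hurwitz}
Fix $m$, the set of labels, $N$ and $\varepsilon>0$. Let $\pi$ be a passport of degree $d$ with $k\ge\varepsilon d$.

{\rm(1)} Suppose that all indices in $\pi$ are at most $N$. If $C$ is sufficiently large, and $d$ is sufficiently large in terms of $C$, then a primitive word with passport $\pi$ is determined by its polyhedral invariant.

{\rm(2)} Suppose that the indices of colors $1,\dots,m-1$ are at most $N$. Let $\TTT_1$ be the set of types of index at most $N$ that occur at least $\varepsilon d$ times. Suppose that $\TTT_1$ contains every color and that $\Gamma_{\TTT_1}=F$. If $d$ is sufficiently large, then there is exactly one primitive word with passport $\pi$.
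\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\varepsilon\chi\le d\le12\chi$. We apply Theorem~\ref{thm:hurwitz}(2) with a large $N$ and a small $\varepsilon'$ in place of $\varepsilon$, chosen so that fewer than $\varepsilon\chi/10$ letters have type outside $\TTT_1$.

Then $N_3$ is prime to $30$, and $N_2$ divides $2$. Also $N_1$ divides $3$, since $j$ has at least $d/9$ zeros of odd order. By \eqref{eq:RH} we have $\sum1/N_i>1$, so some $N_i$ equals $1$. The $N_i$ are pairwise coprime, and hence $\Gamma_{\TTT_1}=F$. The theorem now follows from Propositions~\ref{prop:words} and~\ref{prop:moduli}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:B}]
If $X$ is the word of $j$, then $Y=Y_{\gen X}$, and $\deg\psi\le24/\varepsilon$ by Corollary~\ref{cor:words}. The map $\varphi$ is a primitive covering of $Y\cong\PP^1$ with its marked points. Deformation classes of $j$ correspond to isomorphism classes of pairs consisting of $\psi$ and a deformation class of such $\varphi$. We apply Theorem~\ref{thm:hurwitz}(1) to each of the finitely many $Y$.

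For a fixed passport, the polyhedral invariant takes boundedly many values. If $\deg\psi=1$ and $\Phi$ has no summand of type $E$, then $(N_1,N_2,N_3)=(3,2,n)$ with $n\le5$, and $F/\Gamma_\TTT=\mathrm{PSL}_2(\Z/n\Z)$. The $\Gamma_\TTT$-classes of letters of a given type of color $3$ are then the cusps of level $n$. These are the vanishing cycles modulo $n$, up to sign. Finally, there are at most $2(N+1)$ types of color $3$, which gives the last assertion.
\end{proof}

\section{Closed factors of bounded degree}\label{sec:factors}

\subsection{Clusters}

A \emph{cluster} is a word $z^{\nu_1}\cdot z^{\nu_2}\cdots z^{\nu_q}$ of $q$ letters, where $z$ is conjugate to some $x_i$. To \emph{contract} a factor whose product is a positive power of such a $z$ means to replace it by one letter with a new label.

The proof of the next lemma uses the equivalence relations that appear in Moore's minimization of automata~\cite{Mo}.

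\begin{lemma}\label{lem:join}
Let $t$ be a letter of a closed word $X$. Then at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item After Hurwitz moves, $t$ forms a cluster with a neighboring letter.
\item The point $t$ is the only point in its fiber of $\varphi\colon\PP^1\to Y_{\gen X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a covering with word $X$ that has $k$ distinct free critical values. Let $(\sigma_1,\dots,\sigma_m,\tau_1,\dots,\tau_k)$ be its monodromy in the symmetric group on the $d$ sheets, where the $\tau_j$ are transpositions. Consider all tuples obtained by Hurwitz moves that involve at least one $\tau_j$. They correspond to other systems of loops. Let $W$ be the cycle of $\sigma_i$ that belongs to $t$.

Suppose that in one of these tuples some $\tau_j$ has exactly one end in $W$. Move it next to $\sigma_i$ without changing either. We find a disc containing $y_i$ and one free critical value, whose preimage has a disc component that contains $t$ and one more point above $y_i$. This gives (a).

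Otherwise $W$ is the same set for all tuples. For each tuple we define a decreasing sequence of equivalence relations on the sheets. Put $a\sim_0b$ if both or neither lie in $W$. Put $a\sim_{r+1}b$ if $a\sim_0b$ and $a\sigma_l\sim_rb\sigma_l$ for all $l$. We claim that, for every $r$ and in every tuple, the two ends of each $\tau_j$ are $\sim_r$-equivalent.

This holds for $r=0$. Assume it for $r$, and let $\tau=(a\ b)$ be one of the $\tau_j$. Since $\tau$ preserves each $\sim_r$-class, we have $c\,\tau\sigma_l\tau\sim_{s}c\,\sigma_l$ for every sheet $c$ and every $s<r$. By induction on $s$, replacing some $\sigma_l$ by $\sigma_l^\tau$ leaves $\sim_0,\dots,\sim_r$ unchanged.

Now fix $l$. Move $\tau$ to the immediate left of the entry $\sigma_l$, conjugating the entries that it passes. That entry is now $\sigma=\sigma_l$ or $\sigma=\sigma_l^\tau$. One more move produces the entry $\tau^\sigma=(a\sigma\ b\sigma)$, and $\sim_r$ is still unchanged. Hence $a\sigma\sim_rb\sigma$. If $\sigma=\sigma_l^\tau$, this reads $b\sigma_l\tau\sim_ra\sigma_l\tau$. In both cases we obtain $a\sigma_l\sim_rb\sigma_l$, which proves the claim.

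The intersection of all the $\sim_r$ is therefore a system of blocks on which the $\tau_j$ act trivially, and $W$ is a union of blocks. The fibers of $\varphi$ form the finest system on which the $\tau_j$ act trivially. So $W$ is a union of fibers of $\varphi$, and (b) holds.
\end{proof}

\begin{lemma}\label{lem:grow}
{\rm(1)} A non-empty closed word is the word of a covering that has a point of local degree at least $k/3$ outside the fibers over the $y_i$.

{\rm(2)} Let $t$ be a letter of a primitive word $X$. Suppose that $q\le k-\log_2d$, and that $X$ has at least $q$ letters of the color of $t$. Then, after Hurwitz moves, $t$ lies in a cluster of $q$ letters that divides $X$.
\end{lemma}

\begin{proof}
(1) Add a regular value as a new color. Starting with one letter of this color, apply Lemma~\ref{lem:join} and contract, as long as (a) holds. By Proposition~\ref{prop:words} we end with a covering that has a point of some index $q$, has $k-q+1$ other free critical points, and satisfies (b). Then $k-q+1\le2\deg\varphi-2\le2q-2$, so $q\ge k/3$. Now forget the new color.

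(2) Suppose that $t$ lies in a cluster $t_1\cdots t_{q-1}$ of powers of $z$ that divides $X$. Contract it to a letter $\bar t$, obtaining a word $\bar X$. Among all choices, take one for which $H=\gen{\bar X}$ has the smallest index. If (a) holds for $\bar t$, we are done. So assume (b).

Then $\varphi$ is a polynomial with pole $\bar t$, and it has $\bar k>\log_2d$ free critical points. Choose a disc in $Y_H$ that contains all marked points except $\varphi(\bar t)$, and no free critical value. Its preimage consists of $\bar k+1$ discs, so that
$$\bar X=\bar t\cdot B_0B_1\cdots B_{\bar k},\qquad [B_j]\in Z:=H\cap\gen z .$$
Each of these discs has connected boundary, and hence $\gen{B_j}Z=H$.

The words $B_j$ together generate $H$, and each generates a subgroup of index at most $d$. So at most $1+\log_2d$ of them already generate $H$, and one is redundant. Move it to the position of $B_0$ without changing the others; this conjugates it by an element of $Z$.

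Since $t_l$ commutes with $[B_0]$, we have $t_lB_0=t_lB_0^{t_l}$ for each $l$. By the minimality of the index, $\gen{B_0}^{t_l}\subset H$. Hence $H^{t_l}\subset H$, and so $t_l$ normalizes $H$. As $H$ and the $t_l$ generate $F$, we obtain $F=H\gen z$. Thus $Y_H$ has only one marked point of the color of $t$. By (b), the cluster contains all letters of this color, a contradiction.
\end{proof}

\subsection{Models}\label{subsec:models}

Suppose that the marked points $p$ of a sphere are given numbers $a_p\in\Z_{>0}\cup\{\infty\}$ with $\sum(1-1/a_p)<2$. Then there is a rational function, which we call a \emph{model}, such that all points above $p$ have index $a_p$ whenever $a_p$ is finite. There are three cases.
\begin{itemize}
\item If three $a_p$ exceed $1$, take the quotient by a finite triangle group.
\item If all $a_p$ are finite and at most two, say $a$ and $b$, exceed $1$, take $P^a/Q^b$ with general polynomials $P$ and $Q$ of degrees $b$ and $a$.
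\item If some $a_p=\infty$, then at most one other number $a$ exceeds $1$, and it is finite. Take $\zeta\mapsto\zeta^a$, which has a single point above $p$.
\end{itemize}

\subsection{Existence of closed factors}

\begin{proposition}\label{prop:factors}
Given $\varepsilon\in(0,1]$ and $r$, there is $L$ with the following property. Let $X$ be a primitive word of sufficiently large degree $d$, with $k\ge\varepsilon d$ and with at least $\varepsilon d$ letters of each color. Then $X$ is divisible by a product of $r$ non-empty closed words of degree at most $L$.
\end{proposition}

\begin{proof}
Here ``bounded'' means bounded independently of $X$. Put $M=\lceil16/\varepsilon\rceil$, choose an integer $y>\max(4mM,\,4M^3r)$, and put $\delta=1/(100y)$.

\smallskip
\emph{Step 1. A plane graph.}
By Lemma~\ref{lem:grow}(1), take a covering with a point $o$ of local degree $n\ge\varepsilon d/3$. Draw the loops $x_1,\dots,x_m$ so that they enclose no free critical value. Their preimage is a plane graph $G$ with $d$ vertices and $md$ edges. On one side of each edge lies a \emph{special face}, which belongs to a letter. On the other side lies a \emph{region}, which covers the exterior of the loops.

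An arc from the image of $o$ to the base point lifts to $n$ arcs from $o$ to distinct vertices of $G$. We call these vertices \emph{roots}, and number them in their order around $o$. There is a bounded $\rho$ such that at most $\delta n$ edges leave the set $V$ of vertices within distance $\rho$ of the roots. Choose a forest of shortest paths from the roots that spans $V$. It has one tree, of bounded size, for each root. Together with the $n$ arcs it forms a tree $T$. For $v\in V$, let $g_v\in F$ be the holonomy of the path in $T$ from $o$ to $v$. Then $|g_v|\le\rho$.

The other edges between vertices of $V$ are called \emph{chords}. After $T$ is contracted, they become non-crossing loops. The \emph{inside} of a chord is the side that misses the corner at $o$ between the last root and the first. The letters inside form a word. Its product is the \emph{holonomy} of the chord, of the form $g_vx_i^{\pm1}g_{v'}^{-1}$. Let $h$ be a bound for the number of possible holonomies, and put $\lambda=\lceil8h/\delta\rceil$. A chord is \emph{short} if it joins trees whose numbers differ by at most $\lambda$, and \emph{long} otherwise.

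\smallskip
\emph{Step 2. Long chords.}
Suppose that there are at least $\delta n$ long chords. Then at least $\delta n/h$ of them have the same holonomy. Ordered by inclusion of insides, they form a forest with at most $n/\lambda$ leaves. This forest is a union of at most $2n/\lambda$ unbranched chains, which contain at least $\delta n/(6h)$ disjoint triples of consecutive chords.

The letters between the outer and the inner chord of a triple form a closed factor of $X$, because the two holonomies are equal. This factor is non-empty, since the middle chord borders a special face. The factors are disjoint, so their degrees add up to at most $d$. Hence $r$ of them have bounded degree, and we are done. From now on we assume that there are fewer than $\delta n$ long chords.

\smallskip
\emph{Step 3. A homogeneous block of roots.}
We say that a root \emph{offers} the following items:
\begin{itemize}
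\item the holonomies of the short chords that meet its tree;
\item the letters $g_vx_i^\nu g_v^{-1}$ with $\nu\le y$, where $v$ is in its tree and lies on a special face of color $i$ and index $\nu$ whose edges are all short chords or edges of $T$.
\end{itemize}
All items lie in a fixed finite set. We fix a large integer $J$, depending only on this set, $\rho$, $M$ and $r$; see Step 5. Then we fix a much larger integer $\ell_0$.

For $j=0,1,\dots$, divide the roots into blocks of $\ell_0J^j$ consecutive roots, ignoring a bounded remainder. The mean number of items offered by a block is bounded and non-decreasing in $j$. So for some bounded $j\ge1$, it grows by at most $1/(4J)$ from $j-1$ to $j$. Put $\ell=\ell_0J^j$. At least three quarters of the blocks of length $\ell$ are then \emph{homogeneous}: their $J$ sub-blocks all offer the same items.

At most $3n/(16\ell)$ blocks have more than $M\ell$ vertices in their trees. At most $3\delta n$ half-edges at $V$ belong to long chords or to edges leaving $V$, so at most $3n/(16\ell)$ blocks have more than $16\delta\ell$ of them. We choose a homogeneous block with neither defect.

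Let $\Theta$ be the graph consisting of $o$, the arcs and trees of this block, and the short chords between these trees. It contains $s\le M\ell$ vertices of $G$. Let $\beta$ be the number of half-edges of $G$ at these vertices that are missing from $\Theta$. The number of short chords leaving the block is bounded independently of $\ell_0$. So for $\ell_0$ large we have $\beta\le17\delta\ell\le\ell/(5y)$.

\smallskip
\emph{Step 4. Counting.}
Let $H\subset F$ be generated by the items that the block offers. The map $v\mapsto Hg_v$ sends each edge of $G$ in $\Theta$ to an edge of the Schreier graph of $H$. Let $\mu(c)$ be the number of vertices sent to the coset $c$.

The difference between $\mu(c)$ and $\mu(cx_i)$ is at most the number of missing half-edges over that edge of the Schreier graph. So any two values $\mu(c)$ differ by at most $\beta$. The roots give $\mu(H)\ge\ell$. Hence $H$ has finite index $D\le s/(\ell-\beta)\le2M$. With $\mu=\max\mu(c)$, we have $s\ge D(\mu-\beta)$.

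By Euler's formula, $\Theta$ has at least $(m-1)s+\ell-\beta$ faces. At most $\beta$ of them contain a missing half-edge. Any other face is either a special face of $G$, or is bounded by arcs from $o$ and by sides of edges that face regions. In the second case its boundary has at least $m$ such sides, because the arcs from $o$ all arrive at lifts of the same corner. So the second case occurs at most $s$ times. Thus at least $(m-2)s+\ell-2\beta$ special faces are faces of $\Theta$. At most $ms/y$ of them have index greater than $y$.

Each offered letter lies in $H$. So it lies above a marked point $p$ of $Y_H$, with some ramification index over $Y_H$. Let $a_p$ be the least such index, and put $a_p=\infty$ if no offered letter lies above $p$. At most $\mu/a_p$ of our faces of index at most $y$ lie above $p$. Therefore
$$
\mu\sum_p\frac1{a_p}\;\ge\;(m-2)D(\mu-\beta)+\ell-2\beta-\frac{ms}{y}\;\ge\;(m-2)D\mu+\frac\ell2 .
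$$
If $Y_H$ has genus $g$, then it has $(m-2)D+2-2g$ marked points. Since $\mu\le M\ell$, we obtain
\begin{equation}\label{eq:spherical}
\sum_p\Bigl(1-\frac1{a_p}\Bigr)\le2-2g-\frac1{2M}.
\end{equation}
So $g=0$, and there is a model $\PP^1\to Y_H$. Let $Z$ be the closed word of its composite with $Y_H\to\PP^1$. We label it so that its letters above points with $a_p<\infty$ are $H$-conjugate to offered letters.

\smallskip
\emph{Step 5. Construction.}
Choose one item from each of several pairwise non-adjacent sub-blocks. For $\ell_0>2y\lambda$, the corresponding faces and insides of chords are disjoint. So the product of these letters and inside words, taken in order, divides $X$.

By homogeneity, the items may be chosen freely. By Lemma~\ref{lem:basic}(1), an item on the right conjugates by its product, and an item on the left conjugates by the inverse. Thus any given word in $H$-conjugates of offered letters is obtained as a divisor of $X$ from any long enough run of sub-blocks. The words we need below belong to a finite set that is independent of $J$. We take $J$ so large that $J/3$ sub-blocks suffice for each of them.

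If all $a_p$ are finite, then $Z^r\preceq X$, and we are done.

Suppose that $a_p=\infty$ for a point $p$ of color $i$. At least $\ell-\beta$ vertices are sent to a given coset belonging to $p$. At most $\beta y<\ell-\beta$ of them lie on a special face of color $i$ and index at most $y$, since each such face has a missing half-edge. So one of them, say $v$, lies on a face with letter $t=z^\nu$, where $z=g_vx_ig_v^{-1}$ and $\nu>y$.

After conjugation by an element of $H$, we have $Z=z^e\cdot B$, where $B$ consists of $H$-conjugates of offered letters. By \eqref{eq:spherical}, the model has degree at most $2M$, so $e\le4M^2$. We use a run of sub-blocks on one side of $v$. Since $t$ commutes with $[B]=z^{-e}$, we obtain in either case
$$X=tB^{rM}\cdot B\cdot X' .$$
We have $\nu>erM$, so we can contract $tB^{rM}$ to a letter $\bar t$. The new word is primitive, because one copy of $B$ remains. Its degree and its passport differ from those of $X$ by bounded amounts.

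By Lemma~\ref{lem:grow}(2), $\bar t$ lies in a cluster of at least $\varepsilon d/2$ letters. At most $\varepsilon d/16$ of them have index greater than $M$. So $re$ of them, other than $\bar t$, have the same type, of some index $b\le M$. Expanding $\bar t$, we find that $X$ is divisible by a conjugate of $(z^b)^{re}B^{rb}$. This is the $r$-th power of the closed word $(z^b)^eB^b$, which has bounded degree.
\end{proof}

\subsection{Reservoirs}

\begin{definition}
A \emph{reservoir} is a non-empty closed word $A$ such that $A^g=A$ for all $g\in F$.
\end{definition}

The product of the finitely many conjugates of a non-empty closed word is a reservoir. Let $A$ be a reservoir, and let $\TTT$ be its set of types. Then $\Gamma:=\gen A$ equals $\Gamma_\TTT$, and $Q:=F/\Gamma$ is finite. Every $\TTT$-letter divides $A$, so a $\TTT$-word with $\ell$ letters divides $A^\ell$. The letters of $A$ generate $\Gamma$ as a monoid, so every $\gamma\in\Gamma$ is the product of a $\TTT$-word with $O(|\gamma|)$ letters.

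\begin{lemma}\label{lem:pack}
Let $S$ be a sequence of letters of bounded index, with spread $\ell$. Then
$$SA^c=C_1\cdots C_s\cdot S'W\qquad\text{for some } c=O(\ell).$$
Here each $C_j$ is closed of bounded degree, and consists of $\TTT$-letters and of between $1$ and $|Q|$ letters coming from $S$. The word $W$ is a $\TTT$-word. The word $S'$ has fewer than $|Q|$ letters, and is empty if $[S]\in\Gamma$.
\end{lemma}

\begin{proof}
Write the letters as $g_ax_{i_a}^{\nu_a}g_a^{-1}$. After a conjugation we may assume that $g_1=1$. Write $g_a=\gamma_ah_a$, with $\gamma_a\in\Gamma$ and with $h_a$ in a fixed transversal containing $1$.

For $a=1,2,\dots$, conjugate all letters after the $a$-th by $\gamma_a^{-1}\gamma_{a+1}$. By Lemma~\ref{lem:basic}(1), this takes $O(1+|g_a^{-1}g_{a+1}|)$ copies of $A$. We reach the sequence of letters $h_ax_{i_a}^{\nu_a}h_a^{-1}$, followed by a $\TTT$-word.

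Among any $|Q|$ consecutive letters, some non-empty run has its product $\gamma$ in $\Gamma$. After this run, insert a bounded power $A^{c'}=UU'$ with $[U]=\gamma^{-1}$. Remove the closed factor formed by the run and $U$. Move $U'$ to the right, without changing the letters that it passes. Repeat as long as possible.
\end{proof}

From now on we consider a sequence of passports with $d\to\infty$. We suppress its index and pass to subsequences freely. We may assume that the multiplicity of each type, divided by $d$, converges. A type is \emph{dense} if the limit is positive.

\begin{proposition}\label{prop:reservoir}
Let $X$ and $X'$ be primitive words with the same passport, satisfying the hypotheses of Proposition~\ref{prop:factors}. Let $\TTT_1$ be a finite set of dense types. Then, along a subsequence, there are a fixed reservoir $A$ and $\kappa>0$ such that $A^{\lfloor\kappa d\rfloor}$ divides $X$ and $X'$. The types of $A$ are dense and include $\TTT_1$.
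\end{proposition}

\begin{proof}
Take $r>\log_2(8/\varepsilon)$, and let $L$ be given by Proposition~\ref{prop:factors} for $\varepsilon/2$ and $r$. Write $X=X_1C_1\cdots C_s$ with $s$ maximal, where $X_1$ is primitive and the $C_j$ are non-empty closed words of degree at most $L$.

Suppose that $s=o(d)$. Then we can split off $r$ more such factors from $X_1$. What remains generates a subgroup of index at most $8/\varepsilon$, by Corollary~\ref{cor:words}(1). So it becomes primitive when we return fewer than $r$ of the factors. This contradicts the maximality of $s$.

Hence, by Corollary~\ref{cor:words}(2), $X$ is divisible by linearly many copies of a fixed closed word. We keep one copy, and conjugate the others at will by Lemma~\ref{lem:basic}(2). This gives a reservoir $A_0$ with $X=X_2A_0^{K}$, where $K$ is a small positive multiple of $d$.

Let $\tau$ be a dense type. We may assume that $X_2$ has linearly many letters of type $\tau$. By Corollary~\ref{cor:words}(3), they form a subsequence of spread $O(d)$. Dividing it into a large fixed number of equal segments, we find a segment to which Lemma~\ref{lem:pack} applies with $c\le K/2$. Thus $X$ is divisible by linearly many copies of $CA_0$, where $C$ is a fixed closed word containing the type $\tau$. As before, we obtain a reservoir with the additional type $\tau$.

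In this way we get reservoirs for $X$ and for $X'$ with the same set of types, containing $\TTT_1$. Each of the two divides a power of the other.
\end{proof}

\section{Proof of Theorem~\ref{thm:hurwitz}}\label{sec:unique}

\subsection{Stable relations}

Fix a reservoir $A$, with $\TTT$, $\Gamma$ and $Q$ as above, and fix a basis of $\Gamma$. There is $c_0$ such that, for each basis element $\gamma$, we can write $A^{c_0}=UU'$ with $[U]=\gamma$. So $A^{c_0}$ has a picture consisting of two discs, called \emph{caps}, joined by an arc labeled $\gamma$.

Place this picture next to an arc labeled $\gamma$ in another picture, and make a bridge move. The arc is replaced by two arcs that end in caps. We call this \emph{cutting} the arc. It multiplies the word by $A^{c_0}$.

\begin{lemma}\label{lem:cut}
Let $C$ be a closed $\TTT$-word with $\ell$ letters $t$. Then $CA^c=A\prod_tP_t$ with $c=O(\ell)$, where $P_t$ is a closed $\TTT$-word that depends only on the $\Gamma$-conjugacy class of $t$. The number $c$ depends only on these classes.
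\end{lemma}

\begin{proof}
Cut every arc in a picture of $C$. Each letter, with its caps, becomes a closed factor. This factor is determined up to conjugation by $\Gamma$, and one further copy of $A$ removes the conjugations by Lemma~\ref{lem:basic}(2).
\end{proof}

In part (2) of the next lemma, a word may contain arbitrary labeled elements of $F$ as entries. Entries other than $\TTT$-letters are called \emph{foreign}, and $\iota_\TTT$ is defined as before. Compare~\cite{KK}.

\begin{lemma}\label{lem:stable}
{\rm(1)} Let $C$ and $C'$ be closed $\TTT$-words with the same passport. Then there is $c$ such that $ZA^cC=ZA^cC'$ for all words $Z$ with $\gen{ZA}=F$.

{\rm(2)} If $[U]=[V]$ and $\iota_\TTT(U)=\iota_\TTT(V)$, then $UC=VC'$ for some closed $\TTT$-words $C$ and $C'$.
\end{lemma}

\begin{proof}
(1) Let $\tilde\pi$ count letters by $\Gamma$-conjugacy class. Such a class is a type together with a marked point $p$ of $Y_\Gamma$. Write $\tilde\pi(C)-\tilde\pi(C')=\sum_pv_p$ accordingly. The classes above $p$ are represented by powers of a single element. The total index of $v_p$ is zero, since $C$ and $C'$ cover $Y_\Gamma$ with the same degree.

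So the positive and negative parts of $v_p$ are counted by two clusters with the same product. Completing both by the same $\TTT$-word, we get closed words $D_p^\pm$ with $v_p=\tilde\pi(D_p^+)-\tilde\pi(D_p^-)$. Choose $g_p\in F$ moving $p$ to a fixed point of its color. Since $\pi(C)=\pi(C')$, the translates of the $v_p$ by the $g_p$ add up to zero. Hence the words
$$C\prod_pD_p^-(D_p^+)^{g_p}\quad\text{and}\quad C'\prod_pD_p^+(D_p^-)^{g_p}$$
have the same $\tilde\pi$. By Lemma~\ref{lem:cut}, they become equal after multiplication by a power of $A$. In the presence of $ZA$, the conjugations by $g_p$ can be dropped. Finally, $\prod D_p^+D_p^-$ divides a power of $A$.

(2) Write $V=EW$, where $E$ is the subsequence of foreign entries. After Hurwitz moves, the foreign entries of $U$ are $\Gamma$-conjugate to those of $E$, in order. So $UA^c=EW'$ for some $c$ and some $\TTT$-word $W'$, and $[W']=[W]$. Let $W^*$ be a $\TTT$-word with product $[W]^{-1}$. Then $U\cdot A^cW^*W=V\cdot W'W^*$.
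\end{proof}

\subsection{The exchange rule}

Suppose that the uniqueness in one of the parts of Theorem~\ref{thm:hurwitz} fails. Then there is a sequence of counterexamples $X\ne X'$ with $d\to\infty$. In part (1), the constant $C$ also tends to infinity. We apply Proposition~\ref{prop:reservoir}. In part (1) we arrange that $\TTT$ is the set of all dense types. In part (2) we arrange that $\TTT\supset\TTT_1$, so that $\Gamma=F$.

Let $\Lambda\subset\Z^\TTT$ be generated by the passports of closed $\TTT$-words. Choose closed $\TTT$-words $D_1,\dots,D_q$ whose passports generate $\Lambda$. Choose homomorphisms $\sigma_j\colon\Lambda\to\Z$ with $v=\sum\sigma_j(v)\pi(D_j)$, and put
$$R(v):=A^K\prod_jD_j^{K+\sigma_j(v)} .$$
We say that $v$ is \emph{in range} if $|\sigma_j(v)|\le K$ for all $j$. Taking for $K$ a small positive multiple of $d$, we can write
$$X=X_0R(0),\qquad X'=X_0'R(0).$$

\begin{lemma}\label{lem:rule}
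Fix a relation $UC=VC'$ as in Lemma~\ref{lem:stable}{\rm(2)}, and put $w=\pi(C')-\pi(C)$. For large $d$, we have
$$Z_1UZ_2\,R(v)=Z_1VZ_2\,R(v+w)$$
whenever the left side is primitive and both $v$ and $v+w$ are in range. The same holds for all conjugates of the relation, and after words are substituted for its foreign entries.
\end{lemma}

\begin{proof}
Write $A^c=CC^*$, so that $UA^c=VC'C^*$. Let $w_j^\pm$ be the positive and negative parts of $\sigma_j(w)$. Apply Lemma~\ref{lem:stable}(1) to $C'C^*\prod D_j^{w_j^-}$ and $A^c\prod D_j^{w_j^+}$. The number of copies of $A$ required depends only on $C$ and $C'$, and these have finitely many conjugates.
\end{proof}

We shall use the following form of the planar separator theorem~\cite{LT}. For every $\eta>0$ and $\Delta$ there is $L$ such that a planar graph with $n$ edges and valencies at most $\Delta$ falls into components with at most $L$ vertices when a suitable set of at most $\eta n$ edges is deleted.

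Below, $\eta>0$ is small and fixed. The constants in $O(\cdot)$ do not depend on $\eta$, while those in $O_\eta(\cdot)$ may. So every $v=O(\eta d)$ is in range. We use finitely many relations, although we use them many times.

\subsection{Uniqueness in part (2)}

Here $\Gamma=F$. We use the basis $x_1,\dots,x_{m-1}$, and put $z=x_m$. A \emph{block} is a word $B$ with $[B]=z^{-a}$ for some $a\ge0$. By Lemmas~\ref{lem:stable}(2) and~\ref{lem:rule}, in the presence of $R(v)$ a block from a fixed finite list can be conjugated by any power of $z$, without changing $v$. In particular, such blocks commute with each other.

\smallskip
\emph{Step 1. Collecting the large letters.}
Choose $y$, larger than $N$ and than the indices in $\TTT$, with the following property. For each fixed $y'$, the letters of index in $(y,y']$ have total index at most $\eta d$ when $d$ is large. This is possible because the limiting densities of the types, weighted by their indices, have a finite sum.

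Take a picture of $X_0$ without circles. Cut $O(\eta d)$ arcs, so that the graph on the discs of index at most $y$ has components with at most $L=L(y,\eta)$ discs. Put $y'=\lceil Ly/\eta\rceil$, and cut all arcs at discs of index in $(y,y']$. The copies of $A$ needed for cutting are taken from $R(v)$ by Lemma~\ref{lem:rule}.

Call a disc \emph{large} if its index exceeds $y'$. There are at most $d/y'$ large discs. All have color $m$, so no arc joins two of them. A \emph{piece} is a component of the picture with the large discs removed. A piece attached to a large disc has $O(Ly)$ arcs, and further cuts preserve this bound.

Each connected component of the picture is a closed factor, and can be conjugated at will. So we set aside the components without large discs, and place the others in a common region. If there are at least two large discs, then two of them are joined by a path that crosses $O(Ly)$ arcs: either they are attached to a common piece, or they lie in different components. After crossing at most $2m$ further arcs, both ends of the path lie at corners where a period $z$ of the boundary word begins. Cut the arcs crossed, and merge the two discs along the path. The new disc stands for a cluster.

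Repeating this, we reach at most one large disc, with $O(\eta d)$ cuts in all. It stands for the cluster $S$ of all large letters.

\smallskip
\emph{Step 2. Splitting off blocks.}
The pieces define a non-crossing partition of the endpoints of arcs on the large disc. Take a minimal interval of endpoints that is a union of classes and has at least $1/\eta$ elements. Either it is a union of two shorter unions of classes, or its first and last elements lie in one class and each gap of this class is a shorter union of classes. In both cases it has $O_\eta(1)$ elements.

By cutting at most $2m$ neighboring arcs, extend the interval to a whole number of periods. The pieces attached to it then form a block of size $O_\eta(1)$, conjugated by a power of $z$. We split it off and repeat. This happens $O(\eta d)$ times, and what is left at the end is one more block.

We treat $X'$ in the same way. Since $X$ and $X'$ are invariant under conjugation, we obtain
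$$X=S\prod_BB^{n_B}\cdot R(v),\qquad X'=S\prod_BB^{n'_B}\cdot R(v'),\qquad v,v'=O(\eta d),$$
where $B$ runs through a finite list of blocks that depends on $\eta$.

\smallskip
\emph{Step 3. Exchanging blocks.}
Fix a $\TTT$-word $\Omega$ with $[\Omega]=z^{-1}$. For each type $\tau\notin\TTT$ of index at most $y'$, fix a closed word $P_\tau$ consisting of $\TTT$-letters and one letter of type $\tau$. By Lemmas~\ref{lem:stable}(2) and~\ref{lem:rule}, a block with product $z^{-a}$ can be \emph{dissolved} into $\Omega^a$ and one $P_\tau$ for each of its letters of type $\tau\notin\TTT$. Conversely, it can be \emph{built} from these.

Let $\theta$ increase from $0$ to $1$. We arrange that at time $\theta$ we have dissolved $\lceil\theta n_B\rceil$ of the old copies of each $B$, and built $\lfloor\theta n'_B\rfloor$ new ones. The old and the new blocks have the same total content of $\Omega$ and of each $P_\tau$. So the stock of each of these words is always non-negative, and is $O_\eta(1)$.

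Counting $\TTT$-letters shows that the argument of $R$ is $(1-\theta)v+\theta v'+O_\eta(1)$, which is in range. At time $1$ the stock is empty and the argument is $v'$. Hence $X=X'$, a contradiction.

\subsection{Part (1)}

Now all indices are at most $N$. We call the letters of type outside $\TTT$ \emph{exceptional}. There are $o(d)$ of them.

\smallskip
\emph{Step 1. Dissolving a piece.}
Take a picture of $X_0$ without circles. Choose $O(\eta d)$ arcs whose deletion would leave components with $O_\eta(1)$ discs. We call these components \emph{pieces}. They have finitely many shapes. For a piece $P$, let $h_P$ be the number of ends of chosen arcs on $P$, plus the number of its exceptional letters. Then $\sum h_P=O(\eta d)$.

A regular neighborhood of $P$ is a sphere with holes. Let $U_P$ be its closed word, with one foreign entry for the holonomy of each hole. Then $X_0$ arises from a conjugate of $U_P$ by substitution. Replace each foreign entry of $U_P$ by a shortest $\Gamma$-conjugate. These conjugates have total length $O(h_P)$, and their product lies in $\Gamma$. So $O(h_P)$ $\TTT$-letters complete them to a closed word $V_P$.

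By Lemmas~\ref{lem:stable}(2) and~\ref{lem:rule}, we can exchange $U_P$ for $V_P$. We call this \emph{dissolving} $P$. It replaces only the neighborhood of $P$, so the other pieces remain intact up to conjugation.

\smallskip
\emph{Step 2. A common large factor.}
A hole whose holonomy is not in $\Gamma$ contains an exceptional letter. By planarity, the number of pieces with three or more such holes is at most the number of exceptional letters. So all but $o(d)$ pieces have no exceptional letter and at most two such holes.

For a piece $P$ of this kind, the holonomy modulo $\Gamma$ defines a cyclic cover of its neighborhood, of some degree $n$ dividing $|Q|$. This cover is planar, and its holonomy lies in $\Gamma$. Fill its holes with $\TTT$-words, and take the $(|Q|/n)$-th power. We get a closed $\TTT$-word $B_P$, depending only on the shape of $P$, with
$$\pi(B_P)=|Q|\,\pi(P)+O(h_P).$$
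Let $B$ be the product of one copy of $B_P$ for every $|Q|$ pieces of each such shape. Then $\pi(B)=\pi(X_0)+O(\eta d)$.

Let $\theta$ increase from $0$ to $1$. By time $\theta$, we dissolve a fraction $\theta$ of the pieces of each shape. By Lemma~\ref{lem:rule}, we also create a fraction $\theta$ of the factors of $B$ of each shape. The argument of $R$ is linear in $\theta$ up to $O_\eta(1)$, and is $O(\eta d)$ at both ends. So it stays in range.

We do the same with the pieces of $X'_0$, creating the \emph{same} word $B$. Thus
$$X=BX_1R(v),\qquad X'=BX_1'R(v'),$$
where $X_1$ and $X_1'$ are closed words with $O(\eta d)$ letters.

By Corollary~\ref{cor:words}(3), the exceptional letters of $X_1$ form a subsequence of spread $O(\eta d)$. Its product lies in $\Gamma$. Apply Lemma~\ref{lem:pack} to it, and then apply Lemma~\ref{lem:cut} to the closed $\TTT$-word that remains. This uses $O(\eta d)\le K/2$ copies of $A$.

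We conclude that each of $X$ and $X'$ is $B$ times a product of closed words from a fixed finite list, in which $A$ occurs unboundedly often. We may assume that the list is closed under conjugation.

\smallskip
\emph{Step 3. The remaining factors.}
We may assume that the multiplicity of each type is constant or tends to infinity. Let $\TTT^+$ be the set of types of the second kind. It contains $\TTT$, and also all types that occur at least $C$ times, because $C\to\infty$. Hence $\iota_{\TTT^+}(X)=\iota_{\TTT^+}(X')$.

Only boundedly many factors contain a type outside $\TTT^+$. So along a subsequence
$$X=BEG,\qquad X'=BE'G',$$
where $E$ and $E'$ are fixed closed words with $\iota_{\TTT^+}(E)=\iota_{\TTT^+}(E')$, and $G$ and $G'$ are products of $\TTT^+$-words from the list.

Every type of $\TTT^+$ occurs unboundedly often in $G$ and in $G'$. We conjugate repeated factors as in Proposition~\ref{prop:reservoir}. Then each of $G$ and $G'$ contains unbounded powers of a fixed reservoir whose set of types is $\TTT^+$. Every closed $\TTT^+$-word divides a power of such a reservoir.

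By Lemma~\ref{lem:stable}(2), we have $EC_1=E'C_2$ for fixed closed $\TTT^+$-words $C_1$ and $C_2$. So, after adding finitely many words to the list, we may assume that $E=E'$. We may likewise assume that $G$ and $G'$ contain unbounded powers of the same reservoir $A^+$.

On the free commutative monoid generated by the $\TTT^+$-words of the list, equality of passports is a congruence. By R\'edei's theorem~\cite{Re}, every congruence on a finitely generated commutative monoid is generated by finitely many relations. By Lemma~\ref{lem:stable}(1), these relations all hold in the presence of $BE(A^+)^c$, for one fixed $c$. Since $\pi(G)=\pi(G')$, we obtain $X=X'$, a contradiction.

\subsection{Existence in part (2)}

We use the theorem of Song, Wen and Zhang~\cite[Theorem~1.1]{SWZ}: every branch datum of prime degree over the sphere that satisfies the Riemann--Hurwitz formula is realized by a connected branched cover.

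Suppose that there is a sequence of passports $\pi$, with $d\to\infty$, that have no primitive word. Let $a_i$ be the least index of a dense type of color $i$. Only $o(d)$ letters have non-dense type, so \eqref{eq:RH} gives $\sum(1-1/a_i)<2$. A model from Section~\ref{subsec:models} yields a reservoir with dense types. By Lemma~\ref{lem:pack}, we can enlarge it to a reservoir $A$ whose set of types $\TTT$ consists of dense types and contains $\TTT_1$. Then $\gen A=F$.

Let $K$ be a small positive multiple of $d$, so that $\pi-K\pi(A)$ is a passport with $k\ge0$. Add $s=o(d)$ letters of index $1$ in each color, so that the degree becomes prime. By the theorem just quoted, applied with additional simple branch points, this passport belongs to a closed word.

Fix $\TTT$-words $U_i$ with $[U_i]=x_i$, and write $A^c=U_1\cdots U_m\cdot U^*$. Replace each added letter $x_i^g$ by $U_i^g$, and multiply by $(U^*)^sA^{K-cs}$. The result is a primitive word with passport $\pi$, a contradiction. This completes the proof of Theorem~\ref{thm:hurwitz}. \qed

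\section{An example}\label{sec:example}

Let $\Phi=aA_4$ with $5a\le(12-\varepsilon)\chi$, and let $\chi$ be large. A general surface has $a$ fibers $\mathrm I_5$ and $12\chi-5a$ nodal fibers. The rank can be close to $48\chi/5$.

The indices of $\psi$ over $0,1728,\infty$ divide $3,2,5$. So $\gen X$ is the preimage of a subgroup of the icosahedral group. This subgroup is generated by the images of the nodal letters, which have order $5$. Hence it is the whole group, or is cyclic of order $5$. The first case gives exactly one component, by Theorem~\ref{thm:A}.

In the second case $Y$ is the modular curve $X_1(5)$, with cusps of widths $5,5,1,1$. The map $\varphi$ has degree $\chi$, and the surface has a section of order $5$. The two wide cusps account for $2\chi$ fibers $\mathrm I_5$. The other fibers $\mathrm I_5$ come from points of index $5$ above the two narrow cusps, say $a_1$ and $a_2$ of them. Every pair with $0\le a_i\le\chi/5$ occurs, and the non-trivial automorphism of $\psi$ interchanges $a_1$ and $a_2$.

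At most one marked point of $Y$ has orbifold order greater than $1$, so the polyhedral invariant is trivial. By Theorem~\ref{thm:B}, the number of connected components of $\MMM(\chi,aA_4)$ is therefore
$$1+\#\{\,(a_1,a_2)\in\Z^2\mid 0\le a_1\le a_2\le\chi/5,\ a_1+a_2=a-2\chi\,\}.$$

\end{document}
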